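\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\textup{PL}}
\newcommand{\FD}{\textup{FD}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Convergence for singular stochastic diffusions]{A short pathwise proof of convergence for singular stochastic diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciotir and T\"olle showed that the solutions of the stochastic $p$-Laplace equation with additive noise converge almost surely, uniformly in time, to the stochastic total variation flow as $p\to1$. They also showed that the solutions and invariant measures of the singular $p$-Laplace and fast diffusion equations are continuous in the exponent. We derive these results from one deterministic comparison of two solutions, in which both variational inequalities are tested with a time average of the midpoint. No regularized equation is used. The proof works on every bounded Lipschitz domain, so it also removes the convexity hypothesis added in the corrigendum to their paper.
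\end{abstract}

\keywords{Stochastic $p$-Laplace equation, total variation flow, fast diffusion equation, variational inequality, invariant measure}
\subjclass[2020]{60H15; 35K67, 37L40, 49J40}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Lambda\subset\R^d$. Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$, on a probability space with a normal filtration. We write $L_2(U,H)$ for the Hilbert--Schmidt operators from $U$ to $H$.

We study two equations with zero Dirichlet data on $\partial\Lambda$. The first is the stochastic $p$-Laplace equation, with $B\in L_2(U,L^2(\Lambda))$,
\[
\tag{$\PL_p$}
dX=\operatorname{div}\big(\abs{\nabla X}^{p-2}\nabla X\big)\,dt+B\,dW,\qquad X(0)=x\in L^2(\Lambda).
\]
The second is the stochastic fast diffusion equation, with $B\in L_2(U,H^{-1}(\Lambda))$,
\[
\tag{$\FD_r$}
dX=\Delta\big(\abs{X}^{r-1}X\big)\,dt+B\,dW,\qquad X(0)=x\in H^{-1}(\Lambda).
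\]
Here $1<p\le2$ and $0<r\le1$. At $p=1$ the first equation becomes the stochastic total variation flow $(\PL_1)$. Its drift is multivalued, and its solutions are defined by a variational inequality \cite{BDPR}.

Ciotir and T\"olle \cite{CT} proved that the solutions and the invariant measures depend continuously on $p$ and $r$. Their main result on the singular limit \cite[Theorem 4.4]{CT} states that, for $d\le2$, the solutions of $(\PL_p)$ converge almost surely and uniformly in time to that of $(\PL_1)$. They regularize the drift twice, by a Yosida approximation and by the resolvent of the Laplacian. They then bound the resulting error uniformly in $p$, and treat the regularized equations by Mosco convergence \cite{A}. At $p=1$ the error bound comes from \cite{BDPR} and rests on the inequality
\[
\norm{\nabla(1-\eps\Delta)^{-1}u}_{L^1}\le\norm{\nabla u}_{L^1},
\]
which is available on convex domains \cite{BR}. For this reason the corrigendum \cite{CT2} restricts the theorem to convex domains with piecewise $C^2$ boundary.

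Gess and T\"olle \cite{GT16} later treated general convex potentials and multiplicative noise, obtaining weak convergence in $L^2([0,T]\times\Omega;H)$. For $B=0$ and $p\to1$, see \cite{BDSS,GK,T11}. The recent paper \cite{T26} covers deterministic flows with general integrands. It obtains uniform convergence from Attouch's theorem, and convergence at each fixed time from the variational inequality, by approximating comparison maps in energy.

We give one short proof of all the limit theorems of \cite{CT}, on Lipschitz domains as originally stated. Its core is Proposition \ref{prop:main}. We add the variational inequalities of two solutions with nearby exponents and choose one test function, depending on the path of the noise, that makes the right side small. This yields convergence and uniqueness together, and it constructs the solution for $p=1$. We need no approximating equation, no convergence theorem for resolvents or semigroups, and no prior theory of $(\PL_1)$.

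The tools are classical. Testing with an exponential time average of a midpoint is Br\'ezis's proof of uniqueness for weak solutions of parabolic variational inequalities \cite{Br}, \cite[Ch.~2, \S9]{Li}; for the average see also \cite{La}. Subtracting additive noise path by path is standard \cite{GT14,Ra}, and test functions with values in a smaller Hilbert space appear in \cite{GT16}. What we add is that Br\'ezis's argument still works for two \emph{different} energies, if it is applied to a weak limit of midpoints stopped at the time of largest distance.

\subsection*{Organization of the paper}

Section \ref{sec:sol} contains the deterministic comparison and the continuity of solutions in $p$ and $r$. Section \ref{sec:inv} deduces the continuity of the invariant measures. Section \ref{sec:one} proves the main result, Theorem \ref{thm:main}, on the limit $p\to1$. The Appendix proves a standard approximation lemma in $BV$. The proof of Theorem \ref{thm:main} does not use Section \ref{sec:inv}.

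\section{Convergence of solutions}\label{sec:sol}

We treat both equations together, putting $p=r+1$ in $(\FD_r)$ and using the following notation.
\[
\begin{array}{c|cccc}
 & H & V_p & S & L\\ \hline
(\PL_p) & L^2(\Lambda) & W^{1,p}_0(\Lambda) & H^1_0(\Lambda) & \nabla\\
(\FD_{p-1}) & H^{-1}(\Lambda) & L^p(\Lambda) & L^2(\Lambda) & \mathrm{id}
\end{array}
\]
The norms of $V_p$ and $S$ are $\norm{Lu}_{L^p}$ and $\norm{Lu}_{L^2}$, while $\norm{\cdot}$ and $(\cdot,\cdot)$ refer to $H$. Let $p_*=1\vee\frac{2d}{d+2}$ and $p\in(p_*,2]$. For $(\FD_r)$ this means $0\vee\frac{d-2}{d+2}<r\le1$. The embeddings $S\subset V_p\subset H$ are continuous and dense, and the second is compact. Set
\[
\Phi^p(u)=\tfrac1p\norm{Lu}_{L^p}^p\quad\text{for }u\in V_p,\qquad \Phi^p(u)=+\infty\quad\text{for }u\in H\setminus V_p,
\]
and let $A_p:V_p\to V_p^*$ be the derivative of $\Phi^p$. Either equation reads
\[
dX+A_pX\,dt=B\,dW,\qquad X(0)=x.
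\]
The operator $A_p$ is continuous and monotone, with $\langle A_pu,u\rangle=\norm{u}_{V_p}^p$ and $\norm{A_pu}_{V_p^*}=\norm{u}_{V_p}^{p-1}$. By \cite[Theorems 4.2.4 and 4.2.5]{PR}, for $x\in H$ and $B\in L_2(U,H)$ there is therefore a unique adapted solution
\[
X_p\in L^2(\Omega;C([0,T];H))\cap L^p((0,T)\times\Omega;V_p),
\]
and It\^o's formula for $\norm{\cdot}^2$ applies.

The following theorem is \cite[Theorems 2.1 and 2.3]{CT}.

\begin{thm}\label{thm:mean}
Let $x\in H$, $B\in L_2(U,H)$ and $p_n\to p$ in $(p_*,2]$. Then, for either equation,
\[
\lim_n\E\sup_{t\in[0,T]}\norm{X_{p_n}(t)-X_p(t)}^2=0.
\]
\end{thm}

We deduce it from a deterministic statement. This uses only that the $\Phi^p:H\to[0,\infty]$ are convex and lower semicontinuous for $p$ in an interval $I\subset[1,2]$, with three properties.
\begin{itemize}
\item[(E1)] $\Phi^p(u)=\frac1p\norm{Lu}_{L^p}^p$ for $u\in S$.
\item[(E2)] If $\Phi^p(u)<\infty$, there are $u_j\in S$ with $u_j\to u$ in $H$ and $\Phi^p(u_j)\to\Phi^p(u)$.
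\item[(E3)] $\Phi^q\le\Phi^p+\abs{\Lambda}\big(\frac1q-\frac1p\big)$ for $q\le p$, and $\Phi^p\le\liminf_{q\uparrow p}\Phi^q$ for $p>\inf I$.
\end{itemize}
All this holds for $I=(p_*,2]$. Lower semicontinuity follows from the reflexivity of $V_p$, and (E2) from the density of $S$ in $V_p$. The first part of (E3) is Young's inequality. The second is Fatou's lemma, together with the fact that $u\in H\cap V_q$ and $Lu\in L^p$ imply $u\in V_p$. (For $(\PL_p)$, such a $u$ lies in $W^{1,p}(\Lambda)$ and has zero trace.) In Section \ref{sec:one} we shall take $I=[1,2]$.

Fix $x\in H$ and $w\in C([0,T];S)$ with $w(0)=0$.

\begin{defi}
A function $X\in C([0,T];H)$ is a \emph{$p$-path} if, for all $t\in[0,T]$ and $v\in W^{1,2}(0,T;S)$, with $Y=v+w$,
\begin{multline}\label{vi}
\tfrac12\norm{X(t)-Y(t)}^2+\int_0^t\Phi^p(X)\,ds\\
\le\tfrac12\norm{x-v(0)}^2+\int_0^t\big[\Phi^p(Y)-(\dot v,X-Y)\big]\,ds.
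\end{multline}
\end{defi}

Every term is continuous in $v$, so it suffices to check \eqref{vi} for a dense set of $v$. The choice $v=0$ and the inequality $a^p/p\le1+a^2$ give a bound independent of $p$:
\begin{equation}\label{bound}
\tfrac12\norm{X(t)-w(t)}^2+\int_0^t\Phi^p(X)\,ds\le\tfrac12\norm{x}^2+T\abs{\Lambda}+\int_0^T\norm{w}_S^2\,ds.
\end{equation}

\begin{prop}\label{prop:main}
Let $p_n\to p$ and $\tilde p_n\to p$ in $I$. If $X_n$ is a $p_n$-path and $\tilde X_n$ is a $\tilde p_n$-path, then
\[
\lim_n\sup_{t\in[0,T]}\norm{X_n(t)-\tilde X_n(t)}=0.
\]
\end{prop}

The test function is supplied by the next lemma.

\begin{lem}\label{lem:test}
Let $p\in I$, $t\in[0,T]$ and $Z\in L^2(0,T;H)$ with $\int_0^T\Phi^p(Z)\,ds<\infty$. For $v\in W^{1,2}(0,T;S)$ and $Y=v+w$, put
\[
J(v)=\tfrac12\norm{x-v(0)}^2+\int_0^t\big[\Phi^p(Y)-(\dot v,Z-Y)\big]\,ds.
\]
Then $\inf_vJ(v)\le\int_0^t\Phi^p(Z)\,ds$.
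\end{lem}

\begin{proof}
Let $z_1=0,z_2,z_3,\dots$ be dense in $S$. Let $Z_j(s)$ be the first $z$ among $z_1,\dots,z_j$ that minimizes
\[
\norm{z-Z(s)}^2+\abs{\Phi^p(z)-\Phi^p(Z(s))}.
\]
By (E1) and (E2) the minimum tends to $0$ for almost every $s$. It is at most $\norm{Z(s)}^2+\Phi^p(Z(s))$, so dominated convergence gives
\begin{equation}\label{simple}
Z_j\to Z\ \text{ in }L^2(0,T;H),\qquad\Phi^p(Z_j)\to\Phi^p(Z)\ \text{ in }L^1(0,T).
\end{equation}

Given $y\in S$ and $k>0$, solve the linear equation $\dot v=k(Z_j-w-v)$, $v(0)=y$, in $S$. Then $\dot v=k(Z_j-Y)$, and hence
\[
-(\dot v,Z-Y)=-k\norm{Z_j-Y}^2+k(Z_j-Y,Z_j-Z)\le\tfrac k4\norm{Z_j-Z}^2.
\]
Write $(\rho_k*f)(s)=\int_0^ske^{-k(s-\sigma)}f(\sigma)\,d\sigma$. The explicit solution is
\[
Y=\rho_k*Z_j+R_k,\qquad R_k(s)=e^{-ks}y+w(s)-(\rho_k*w)(s).
\]
The remainder $R_k$ does not depend on $j$, and it tends to $0$ in $L^2(0,T;S)$ as $k\to\infty$. Convolution with $\rho_k$ is a contraction on $L^p(Q)$, where $Q=(0,t)\times\Lambda$. Thus, by (E1),
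\[
J(v)\le\tfrac12\norm{x-y}^2+\tfrac1p\big(\norm{LZ_j}_{L^p(Q)}+\norm{LR_k}_{L^p(Q)}\big)^p+\tfrac k4\int_0^t\norm{Z_j-Z}^2\,ds.
\]
Let $j\to\infty$ using \eqref{simple}, then $k\to\infty$, and finally $y\to x$ in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\norm{X_n-\tilde X_n}$ attain its maximum $d_n$ at time $t_n$, and put
\[
Z_n=\tfrac12(X_n+\tilde X_n)\mathbf 1_{[0,t_n]},\qquad a_n=\int_0^{t_n}\big[\Phi^{p_n}(X_n)+\Phi^{\tilde p_n}(\tilde X_n)\big]\,ds.
\]
By \eqref{bound}, $(a_n)$ is bounded and $(Z_n)$ is bounded in $L^2(0,T;H)$. It therefore suffices to prove $d_n\to0$ along any subsequence on which $t_n\to t$ and $Z_n\rightharpoonup Z$ weakly. Note that $Z=0$ almost everywhere on $(t,T)$.

Take $q\in I$ with $q<p$, or $q=p$ if $p=\min I$. The functional $\int_0^T\Phi^q(\cdot)\,ds$ on $L^2(0,T;H)$ is convex and, by Fatou's lemma, lower semicontinuous. So it is weakly lower semicontinuous. By convexity and (E3),
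\[
2\int_0^T\Phi^q(Z)\,ds\le\liminf_n2\int_0^T\Phi^q(Z_n)\,ds\le\liminf_na_n+2T\abs{\Lambda}\big(\tfrac1q-\tfrac1p\big).
\]
Letting $q\uparrow p$ if $p>\inf I$, we obtain from (E3) and Fatou's lemma
\begin{equation}\label{liminf}
2\int_0^T\Phi^p(Z)\,ds\le\liminf_na_n<\infty.
\end{equation}

Now add the inequalities \eqref{vi} for $X_n$ and $\tilde X_n$, at time $t_n$ and with the same $v$. Since $\frac14\norm{b-c}^2\le\frac12\norm{b}^2+\frac12\norm{c}^2$,
\[
\tfrac14d_n^2+a_n\le\norm{x-v(0)}^2+\int_0^{t_n}\big[\Phi^{p_n}(Y)+\Phi^{\tilde p_n}(Y)-2(\dot v,Z_n-Y)\big]\,ds.
\]
The right side tends to $2J(v)$, by weak convergence and by dominated convergence with majorant $1+\abs{LY}^2$. With \eqref{liminf} this gives
\[
\tfrac14\limsup_nd_n^2\le2J(v)-2\int_0^t\Phi^p(Z)\,ds
\]
for every $v$. By Lemma \ref{lem:test}, the infimum of the right side is at most $0$.
\end{proof}

To apply this to the stochastic equations, suppose $B\in L_2(U,S)$. Then $w=BW$ has continuous paths in $S$, and
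\begin{equation}\label{path}
X_p\text{ is almost surely a $p$-path},\qquad p\in(p_*,2].
\end{equation}
Indeed, fix $\omega$ outside a null set and take any $v\in C^1([0,T];S)$. The noise cancels in $X_p-Y\in L^p(0,T;V_p)$, whose derivative is $-A_pX_p-\dot v\in L^{p/(p-1)}(0,T;V_p^*)$. The chain rule and convexity give
\begin{align*}
\tfrac12\tfrac{d}{dt}\norm{X_p-Y}^2&=\langle A_pX_p,Y-X_p\rangle-(\dot v,X_p-Y)\\
&\le\Phi^p(Y)-\Phi^p(X_p)-(\dot v,X_p-Y),
\end{align*}
which integrates to \eqref{vi}.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
If $B\in L_2(U,S)$, then \eqref{path} and Proposition \ref{prop:main} give almost sure uniform convergence, and \eqref{bound} provides an integrable majorant.

In general, let $\tilde X_p$ be the solution with $B$ replaced by $\tilde B\in L_2(U,S)$, and put $D=X_p-\tilde X_p$. It\^o's formula and monotonicity give
\[
\norm{D(t)}^2\le T\norm{B-\tilde B}_{L_2(U,H)}^2+2\int_0^t\big(D,(B-\tilde B)\,dW\big).
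\]
By the Burkholder--Davis--Gundy and Young inequalities,
\begin{equation}\label{noise}
\E\sup_{t\in[0,T]}\norm{D(t)}^2\le CT\norm{B-\tilde B}_{L_2(U,H)}^2
\end{equation}
with an absolute constant $C$. Since $L_2(U,S)$ is dense in $L_2(U,H)$, the theorem follows.
\end{proof}

\section{Convergence of invariant measures}\label{sec:inv}

Let $B\in L_2(U,H)$. Write $X_p^x$ for the solution started at $x$, and let $P_t^pF(x)=\E F(X_p^x(t))$, $F\in C_b(H)$, be its Markov semigroup. As in \cite{CT}, the measures under study are those provided by Liu and T\"olle.

\begin{prop}[{\cite[Propositions 3.2 and 3.4]{LT}}]\label{prop:LT}
For either equation and each $p\in(p_*,2]$, the semigroup $(P_t^p)$ has exactly one invariant probability measure $\mu_p$ on $H$.
\end{prop}

The next theorem is \cite[Theorem 3.2]{CT}. For $(\FD_r)$ the state space is $H^{-1}(\Lambda)$, as in \cite{CT2}. Once Theorem \ref{thm:mean} is known, the argument is essentially that of \cite{CT,CT2}.

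\begin{thm}\label{thm:inv}
If $p_n\to p$ in $(p_*,2]$, then for either equation
\[
\lim_n\int_HF\,d\mu_{p_n}=\int_HF\,d\mu_p\qquad\text{for all }F\in C_b(H).
\]
\end{thm}

\begin{proof}
By monotonicity, $\norm{X_p^x(t)-X_p^y(t)}\le\norm{x-y}$ almost surely. Hence $P_t^p$ is Feller and does not increase Lipschitz constants.

It\^o's formula gives $2p\,\E\int_0^t\Phi^p(X_p^0)\,ds\le t\norm{B}_{L_2(U,H)}^2$. The sublevel sets of $\Phi^p$ are compact, so the time averages of the laws of $X_p^0$ are tight. By the Krylov--Bogoliubov theorem and Proposition \ref{prop:LT}, they converge to $\mu_p$. Lower semicontinuity then yields $\int\Phi^p\,d\mu_p\le\frac12\norm{B}_{L_2(U,H)}^2$. With $q=\inf_np_n>p_*$, property (E3) gives
\[
\sup_n\int_H\Phi^q\,d\mu_{p_n}\le\tfrac12\norm{B}_{L_2(U,H)}^2+\abs{\Lambda},
\]
so $(\mu_{p_n})$ is tight.

Let $\mu$ be the weak limit of a subsequence, and let $F$ be bounded and Lipschitz. By Theorem \ref{thm:mean}, $P_t^{p_n}F\to P_t^pF$ pointwise. These functions are uniformly bounded and uniformly Lipschitz, so they converge uniformly on compact sets. By tightness, along the subsequence,
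\[
\int F\,d\mu=\lim_n\int F\,d\mu_{p_n}=\lim_n\int P_t^{p_n}F\,d\mu_{p_n}=\int P_t^pF\,d\mu.
\]
Thus $\mu$ is invariant, and so $\mu=\mu_p$.
\end{proof}

\section{The limit $p\to1$}\label{sec:one}

We now consider $(\PL_p)$ with $d\in\{1,2\}$, so that $p_*=1$, $H=L^2(\Lambda)$ and $S=H^1_0(\Lambda)$. Extend functions by zero outside $\Lambda$, and define
\[
\Phi^1(u)=\abs{Du}(\R^d)=\sup\Big\{\int_\Lambda u\operatorname{div}\psi\,d\xi:\ \psi\in C_c^\infty(\R^d;\R^d),\ \abs{\psi}\le1\Big\}.
\]
This functional is convex and lower semicontinuous on $H$. It is finite exactly on $BV(\Lambda)$, where it is an equivalent norm \cite[Ch.~3]{AFP}. It equals $\norm{\nabla u}_{L^1}$ on $W_0^{1,1}(\Lambda)$, which gives (E1) and (E3) for the new exponent. Property (E2) follows from Lemma \ref{lem:BV} and lower semicontinuity. Hence Proposition \ref{prop:main} holds with $I=[1,2]$.

We use the notion of solution of \cite{BDPR} and \cite[Definition 4.2]{CT}.

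\begin{defi}\label{def:one}
Call an $H$-valued process $Y$ \emph{admissible} if it is adapted and mean square continuous, has continuous paths, and satisfies $\E\int_0^T\Phi^1(Y)\,ds<\infty$. An admissible process $X$ with $X(0)=x$ \emph{solves} $(\PL_1)$ if, almost surely for all $t\in[0,T]$,
\begin{multline}\label{svi}
\tfrac12\norm{X(t)-Y(t)}^2+\int_0^t\Phi^1(X)\,ds\\
\le\tfrac12\norm{x-Y(0)}^2+\int_0^t\big[\Phi^1(Y)+(G,X-Y)\big]\,ds
\end{multline}
whenever $Y$ is admissible, $G\in L^2((0,T)\times\Omega;H)$ is adapted, and $dY+G\,dt=B\,dW$.
\end{defi}

Our main result is \cite[Theorem 4.4]{CT} on an arbitrary bounded Lipschitz domain, together with the well-posedness that its statement presupposes.

\begin{thm}\label{thm:main}
Let $d\in\{1,2\}$, $x\in L^2(\Lambda)$ and $B\in L_2(U,H^1_0(\Lambda))$. Then $(\PL_1)$ has a unique solution $X_1$, and
\[
\lim_{p\to1}\sup_{t\in[0,T]}\norm{X_p(t)-X_1(t)}_{L^2(\Lambda)}=0\qquad\P\text{-a.s.}
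\]
\end{thm}

Each $X_p$ is defined only up to a null set. We construct versions that are almost surely continuous in $p\in[1,2]$, and the limit refers to these. It follows that, along any sequence $p_n\to1$, the convergence holds for arbitrary versions.

\begin{rem}
In \cite{CT}, the operators $BB^*$ and $-\Delta$ have a common eigenbasis, with eigenvalues $\lambda_n$ and $\alpha_n$, say. Our hypothesis then reads $\sum\lambda_n\alpha_n<\infty$, which is weaker than the condition $\sum\lambda_n\alpha_n^{1+\kappa}<\infty$, $\kappa>0$, intended there. The display in \cite{CT} places the exponent on $\lambda_n$, and we read this as a misprint. That condition would not even make $B$ Hilbert--Schmidt. Moreover, the example following it, $(-\Delta)^{-1-\delta}$ with $\delta>\frac d2+\kappa$, is by Weyl's law exactly the range in which $\sum\lambda_n\alpha_n^{1+\kappa}$ converges.

For arbitrary $B\in L_2(U,L^2(\Lambda))$ we still obtain convergence in mean square. The proof of Theorem \ref{thm:mean}, applied to two sequences tending to $1$, shows that $X_p$ has a limit in $L^2(\Omega;C([0,T];H))$. By \eqref{noise}, this limit is the continuous extension of the map $B\mapsto X_1$.
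\end{rem}

We also recover \cite[Theorem 4.6]{CT}. Its uniqueness hypothesis was a conjecture in \cite{CT}, later settled in \cite[Section 7]{GT14}.

\begin{thm}
Let $d=1$ and $B\in L_2(U,H^1_0(\Lambda))$. Suppose that $P_t^1F(x)=\E F(X_1^x(t))$ has a unique invariant probability measure $\mu_1$. Then $\mu_p\to\mu_1$ weakly as $p\to1$.
\end{thm}

\begin{proof}
For $d=1$ the sublevel sets of $\Phi^1$ are compact in $L^2(\Lambda)$. The proof of Theorem \ref{thm:inv} therefore applies with $q=1$, and with Theorem \ref{thm:main} in place of Theorem \ref{thm:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $w=BW$.

\smallskip\noindent\textbf{Step I: the limit exists.}
By \eqref{path}, there is an event of probability one on which $X_q$ is a $q$-path for all rational $q\in(1,2]$. On this event, Proposition \ref{prop:main} and the compactness of $[1,2]$ show that $q\mapsto X_q\in C([0,T];H)$ is uniformly continuous. It therefore extends to a continuous map $p\mapsto\hat X_p$ on $[1,2]$.

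Let $p\in[1,2]$, and let $X$ be any process that is almost surely a $p$-path. Applying Proposition \ref{prop:main} to $X$ and $X_{q_n}$, with rational $q_n\to p$, gives $X=\hat X_p$ almost surely. In particular, $\hat X_p$ is a version of $X_p$ for $p>1$.

\smallskip\noindent\textbf{Step II: every solution of $(\PL_1)$ equals $\hat X_1$.}
Let $X$ be a solution. In \eqref{svi} take $Y=v+w$ and $G=-\dot v$, with deterministic $v$ ranging over a countable dense subset of $W^{1,2}(0,T;S)$. This shows that $X$ is almost surely a $1$-path, so $X=\hat X_1$ by Step I. Uniqueness and convergence are now proved, and only existence remains.

\smallskip\noindent\textbf{Step III: $\hat X_1$ is a solution.}
Let $q\downarrow1$ through the rationals in \eqref{vi} for $X_q$. We have $X_q\to\hat X_1$ uniformly and $\int_0^t\Phi^q(Y)\,ds\to\int_0^t\Phi^1(Y)\,ds$. By (E3) and Fatou's lemma,
\[
\int_0^t\Phi^1(\hat X_1)\,ds\le\liminf_{q\downarrow1}\int_0^t\Phi^q(X_q)\,ds.
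\]
So $\hat X_1$ is almost surely a $1$-path. It is adapted and starts at $x$, and \eqref{bound} shows that it is admissible.

Let $(Y,G)$ be as in Definition \ref{def:one}, and fix $\omega$ outside a null set. Then $v=Y-w$ lies in $W^{1,2}(0,T;H)$ and $\dot v=-G$. Use \eqref{vi} with the test functions $M_jv$, where $M_j$ is given by Lemma \ref{lem:BV}. They converge to $v$ in $W^{1,2}(0,T;H)$. Since $M_jv+w=M_jY+(w-M_jw)$,
\[
\Phi^1(M_jv+w)\le\Phi^1(Y)+\eps_j(Y)+\norm{\nabla(w-M_jw)}_{L^1}.
\]
The last two terms tend to $0$ boundedly on $[0,T]$. Letting $j\to\infty$ gives \eqref{svi}.
\end{proof}

\appendix
\section{Smooth approximation in $BV$}

The following lemma is the only approximation result that we need for $\Phi^1$. The construction is classical; compare \cite{LS} and \cite[Lemma 2.2]{T26}.

\begin{lem}\label{lem:BV}
There are bounded linear operators $M_j:L^2(\Lambda)\to H^1_0(\Lambda)$ that converge strongly to the identity both on $L^2(\Lambda)$ and on $H^1_0(\Lambda)$, and satisfy
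\[
\Phi^1(M_ju)\le\Phi^1(u)+\eps_j(u),\qquad u\in L^2(\Lambda),
\]
where $\eps_j(u)\to0$ and $0\le\eps_j(u)\le C\norm{u}_{L^2}$.
\end{lem}

\begin{proof}
Every point of $\overline\Lambda$ has a neighbourhood $N$ and an open ball $K$ such that $(\overline\Lambda\cap N)+sK\subset\Lambda$ for $0<s\le1$. At a boundary point, $\Lambda$ lies locally above a Lipschitz graph, and we take a small ball inside a narrow upward cone. Cover $\overline\Lambda$ by finitely many such $N_i$, with balls $K_i$. Choose nonnegative $\chi_i\in C_c^\infty(N_i)$ with $\sum_i\chi_i=1$ near $\overline\Lambda$, and probability densities $\eta_i\in C_c^\infty(K_i)$. Put $\eta_{ij}=j^d\eta_i(j\,\cdot)$ and
\[
M_ju=\sum_i\eta_{ij}*(\chi_iu)\in C_c^\infty(\Lambda).
\]
Each sequence $(\eta_{ij})_j$ is an approximate identity, which gives both strong convergences. For $u\in BV(\Lambda)$,
\[
\nabla M_ju=\sum_i\eta_{ij}*(\chi_i\,Du)+\sum_i\eta_{ij}*(u\nabla\chi_i).
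\]
The first sum has $L^1$ norm at most $\sum_i\int\chi_i\,d\abs{Du}=\Phi^1(u)$. Let $\eps_j(u)$ be the $L^1$ norm of the second sum, which makes sense for every $u\in L^2(\Lambda)$. It is at most $C\norm{u}_{L^2}$. It tends to $0$ because the sum converges in $L^1$ to $u\nabla\sum_i\chi_i=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{A} H.~Attouch, \emph{Variational convergence for functions and operators}, Pitman, 1984.

\bibitem{BDPR} V.~Barbu, G.~Da Prato and M.~R\"ockner, \emph{Stochastic nonlinear diffusion equations with singular diffusivity}, SIAM J. Math. Anal. \textbf{41} (2009), 1106--1120.

\bibitem{BR} V.~Barbu and M.~R\"ockner, \emph{Stochastic variational inequalities and applications to the total variation flow perturbed by linear multiplicative noise}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 797--834.

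\bibitem{BDSS} V.~B\"ogelein, F.~Duzaar, L.~Sch\"atzler and C.~Scheven, \emph{Existence for evolutionary problems with linear growth by stability methods}, J. Differential Equations \textbf{266} (2019), 7709--7748.

\bibitem{Br} H.~Br\'ezis, \emph{Probl\`emes unilat\'eraux}, J. Math. Pures Appl. \textbf{51} (1972), 1--168.

\bibitem{CT} I.~Ciotir and J.~M.~T\"olle, \emph{Convergence of invariant measures for singular stochastic diffusion equations}, Stochastic Process. Appl. \textbf{122} (2012), 1998--2017; arXiv:1201.2839.

\bibitem{CT2} I.~Ciotir and J.~M.~T\"olle, \emph{Corrigendum to ``Convergence of invariant measures for singular stochastic diffusion equations''}, Stochastic Process. Appl. \textbf{123} (2013); arXiv:1211.4404.

\bibitem{GT14} B.~Gess and J.~M.~T\"olle, \emph{Multi-valued, singular stochastic evolution inclusions}, J. Math. Pures Appl. \textbf{101} (2014), 789--827.

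\bibitem{GT16} B.~Gess and J.~M.~T\"olle, \emph{Stability of solutions to stochastic partial differential equations}, J. Differential Equations \textbf{260} (2016), 4973--5025.

\bibitem{GK} U.~Gianazza and C.~Klaus, \emph{$p$-parabolic approximation of total variation flow solutions}, Indiana Univ. Math. J. \textbf{68} (2019), 1519--1550.

\bibitem{La} R.~Landes, \emph{On the existence of weak solutions for quasilinear parabolic initial-boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{89} (1981), 217--237.

\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LS} S.~Littig and F.~Schuricht, \emph{Convergence of the eigenvalues of the $p$-Laplace operator as $p$ goes to $1$}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 707--727.

\bibitem{LT} W.~Liu and J.~M.~T\"olle, \emph{Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts}, Electron. Commun. Probab. \textbf{16} (2011), 447--457.

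\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner, \emph{A concise course on stochastic partial differential equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{Ra} A.~R\u{a}\c{s}canu, \emph{Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators}, Panamer. Math. J. \textbf{6} (1996); arXiv:1402.0748.

\bibitem{T11} J.~M.~T\"olle, \emph{Convergence of solutions to the $p$-Laplace evolution equation as $p$ goes to $1$}, arXiv:1103.0229.

\bibitem{T26} J.~M.~T\"olle, \emph{Variational convergence of parabolic problems with linear and $(p,q)$-growth}, arXiv:2612.35266.

\end{thebibliography}

\end{document}
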